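\documentclass[12pt]{article}
\usepackage[textwidth=6in,textheight=9in,centering]{geometry}
\usepackage{amsmath,amssymb,amsthm,times}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{aside}[theorem]{Aside}
\newtheoremstyle{numbered}{}{}{}{}{\bfseries}{}{.5em}{\thmnumber{#2}}
\theoremstyle{numbered}
\newtheorem{para}[theorem]{}
\renewcommand{\theenumi}{\alph{enumi}}
\renewcommand{\labelenumi}{(\theenumi)}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\sgn}{sgn}
\newcommand{\one}{\mathbf{1}}
\newcommand{\sT}{\mathsf{T}}
\newcommand{\sS}{\mathsf{S}}
\newcommand{\sQ}{\mathsf{Q}}
\newcommand{\Rep}{\mathsf{Rep}}
\newcommand{\Vc}{\mathsf{Vec}}

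\begin{document}

\title{Quotients of Tannakian Categories without Gerbes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give an elementary proof of Milne's theorem on the existence and
classification of quotients of a tannakian category. The quotient is a
category of modules, and its rigidity is deduced from a linear relation of
least degree among permutations of tensor factors.
\end{abstract}

\section*{Introduction}

Let $\sS$ be a tannakian subcategory of a tannakian category $\sT$ over a field
$k$. If an exact tensor functor $q\colon\sT\to\sQ$ makes the objects of $\sS$
trivial, then $X\mapsto\Hom(\one,qX)$ is a $k$-valued fibre functor on $\sS$.
Milne (2007, Theorem 2.5) proved that every $k$-valued fibre functor on $\sS$
comes from a quotient of $\sT$, that is, from a $q$ such that
\begin{enumerate}
\item $qX$ is trivial if and only if $X$ lies in $\sS$, and
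\item the subquotients of the objects $qX$ exhaust $\sQ$.
\end{enumerate}
More precisely, if $\sS$ is the category $\sT^H$ of objects fixed by a subgroup
$H$ of the fundamental group $\pi(\sT)$, then $q$ can be chosen to identify
$\pi(\sQ)$ with $q(H)$, and the quotients with this property are classified by
the $k$-valued fibre functors on $\sS$. We reprove these statements, with no
restriction on $k$ or $\sT$ (Theorems \ref{exist} and \ref{main}).

Milne obtains $\sQ$ as the category of representations of a gerbe. His proof
rests on Deligne's theorem that the fibre functors form a gerbe, on the duality
between gerbes and tannakian categories, and on Giraud's exact sequence of
bands. The proof of Hai (2008) uses instead Deligne's duality theorem for
groupoids and the faithful flatness of quotient maps of groupoids.

We take $\sQ$ to be the category of finitely generated modules over the algebra
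$A$ that represents the dual of the given fibre functor. This idea is not new.
It is the modularization of Brugui\`eres (2000) and M\"uger (2000), and Hai
(2008, \S\S1--2) describes the quotient in this way once it is known to exist;
see also Coulembier, Etingof, and Ostrik (2024, \S6). The difficulty is to show
directly that these modules form a rigid abelian category. Over an
algebraically closed field, this follows from the work of Coulembier and
Sherman (2026, Theorems A and B), which relates simple algebras to homogeneous
spaces.

What we add is Lemma \ref{key}, which removes the difficulty by an argument on
the level of Cramer's rule. With it, the construction of a quotient satisfying
(a) and (b) needs only formal properties of duals and ind-objects. It uses no
gerbes, groupoids, descent, or group schemes, and not even the neutral case of
tannakian duality. To identify $\pi(\sQ)$ and to prove uniqueness, we use in
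addition two textbook theorems on affine group schemes over a field
(\ref{classical}).

The lemma has two sources. One is the familiar argument with minors showing
that a finitely generated differential module over a simple differential ring
is projective (cf.\ Andr\'e 2014, \S2). The other is the discovery of Etingof
and Penneys (2024) that a linear relation among permutations can force an
object to have a dual. For related uses of such relations, see McRae (2026) and
the preprint arXiv:2612.47015.

\paragraph{Notation:}
Our terminology follows Deligne and Milne (1982). Tensor categories and tensor
functors are symmetric and $k$-linear. A tannakian category over $k$ is an
essentially small rigid abelian tensor category with $\End(\one)=k$ that admits
a fibre functor, i.e., an exact tensor functor to the category $\Vc_L$ of
finite-dimensional vector spaces over some field $L\supset k$. A tannakian
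subcategory is a strictly full subcategory containing $\one$ and stable under
subquotients, finite sums, tensor products, and duals. An object is trivial if
it is isomorphic to $\one^n$ for some $n$. For an exact tensor functor
$q\colon\sT\to\sQ$ of tannakian categories over $k$, we write $\sT^q$ for the
category of $X$ with $qX$ trivial, and $\omega^q$ for the $k$-valued fibre
functor $X\mapsto\Hom(\one,qX)$ on $\sT^q$.

\section{Preliminaries}

Throughout, $\sT$ is a tannakian category over $k$.

\subsection{Duals}

\begin{para}\label{coker}
In an abelian tensor category with exact tensor product, the cokernel $M$ of a
morphism $F_1\to F_0$ has a dual if $F_0$ and $F_1$ do. Indeed,
$\underline{\Hom}(M,P)$ exists for every $P$, being the kernel of
$F_0^\vee\otimes P\to F_1^\vee\otimes P$. By exactness, the canonical morphism
$\underline{\Hom}(M,\one)\otimes P\to\underline{\Hom}(M,P)$ is an isomorphism,
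and this is the criterion for $M$ to have a dual (Deligne 1990, 2.3).
\end{para}

\begin{para}\label{exact}
A right exact tensor functor between nonzero rigid abelian tensor categories is
exact, because it commutes with duality, which exchanges kernels and cokernels.
If the unit object of the source is simple, the functor is also faithful,
because $M^\vee\otimes M\to\one$ is then an epimorphism for every $M\neq0$. We
recall that $\one$ is simple in a tannakian category, and that a morphism of
tensor functors between rigid categories is always an isomorphism (Deligne and
Milne 1982, 1.17, 1.13).
\end{para}

\subsection{Algebras and modules}

\begin{para}\label{ind}
The objects of $\sT$ have finite length, and $\Ind\sT$ is an abelian tensor
category with exact tensor product (Deligne 1989, \S4). The subcategory $\sT$ is
stable under subquotients, and every ind-object is the directed union of its
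subobjects in $\sT$. Exact tensor functors extend to ind-objects, and every left
exact contravariant functor $\sT\to\Vc_k$ is represented by an ind-object. If
$\sS$ is a tannakian subcategory, then $\Ind\sS$ is full in $\Ind\sT$, and an
object of $\sT$ that embeds in an object of $\Ind\sS$ lies in $\sS$.
\end{para}

\begin{para}\label{modules}
By an \emph{algebra} we mean a commutative, associative, unital algebra $A$ in
$\Ind\sT$. The $A$-modules in $\Ind\sT$ form an abelian tensor category, with
unit object $A$ and right exact tensor product $\otimes_A$. The functor
$q\colon X\mapsto A\otimes X$ is an exact tensor functor, and
$\Hom_A(qX,M)=\Hom(X,M)$. Let $\sT_A$ be the category of \emph{finitely
generated} modules, i.e., of quotients of the modules $qX$ with $X$ in $\sT$.
We call $A$ \emph{simple} if it is simple as a module over itself. In that case
$\End_A(A)=\Hom(\one,A)$ is a field.
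\end{para}

\subsection{Fundamental groups}

This subsection is not needed until after Theorem \ref{exist}.

\begin{para}\label{pi}
For a fibre functor $\omega$, put $G_\omega=\underline{\Aut}^{\otimes}(\omega)$.
The fundamental group $\pi(\sT)$ is an affine group scheme in $\sT$, acting on
every object, which each $\omega$ carries to $G_\omega$ with its natural action
(Deligne 1989, \S6; 1990, \S8). Its action on itself is by conjugation, and so,
for any closed subgroup $H$ of $\pi(\sT)$, the group $\omega(H)$ is normal in
$G_\omega$. The subobject $X^H$ of invariants in $X$ satisfies
$\omega(X^H)=\omega(X)^{\omega(H)}$, and the objects with $X^H=X$ form a
tannakian subcategory $\sT^H$.
\end{para}

\begin{para}\label{byH}
Attached to an exact tensor functor $q\colon\sT\to\sQ$ of tannakian categories
over $k$ is a homomorphism $\pi(\sQ)\to q(\pi(\sT))$, which a fibre functor
$\nu$ on $\sQ$ carries to the restriction map $G_\nu\to G_{\nu q}$. We call
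$(\sQ,q)$ a \emph{quotient of $\sT$ by $H$} if $\pi(\sQ)$ is mapped
isomorphically onto $q(H)$. As fibre functors are exact and faithful, this means
that $G_\nu$ is mapped isomorphically onto $\nu q(H)$ for one, and then for
every, $\nu$. Two quotients $(\sQ,q)$ and $(\sQ',q')$ are \emph{equivalent} if
$q'$ is isomorphic to $\Phi q$ for some tensor equivalence $\Phi$.
\end{para}

\begin{para}\label{classical}
We shall use the following two theorems.
\begin{enumerate}
\item An $L$-valued fibre functor $\omega$ on a tannakian category over the same
field $L$ induces an equivalence with the category $\Rep(G_\omega)$ of
finite-dimensional representations (Deligne and Milne 1982, 2.11).
\item A closed normal subgroup of an affine group scheme over a field is the
kernel of a homomorphism of affine group schemes (Waterhouse 1979, 16.3). It is
therefore an intersection of kernels of finite-dimensional representations.
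\end{enumerate}
\end{para}

\section{Modules over a simple algebra}

In this section, $A$ is a simple algebra. In (\ref{key}) and (\ref{rigid}),
tensor products of modules are taken over $A$, and $\one$ denotes the module
$A$.

\begin{lemma}\label{key}
Let $F=qX$ with $X$ in $\sT$, and let $i\colon N\to F$ be the inclusion of a
submodule. There exist a finitely generated module $D$, an epimorphism
$\delta\colon D\to\one$, and a morphism $p\colon F\otimes D\to N$ such that
\[
p\circ(i\otimes\id_D)=\id_N\otimes\delta\colon\quad N\otimes D\to N.
\]
\end{lemma}

\begin{proof}
For each permutation $\sigma$ of $m$ letters, let
$u_\sigma\colon N^{\otimes m}\to F^{\otimes m}$ be the composite of
$i^{\otimes m}$ with the corresponding permutation of the factors. When $m=0$,
there is only the nonzero morphism $\id_{\one}$. When $m>\dim\omega(X)$ for a
fibre functor $\omega$, the antisymmetrizer of $X^{\otimes m}$ vanishes, and so
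$\sum\sgn(\sigma)u_\sigma=0$. Let $m=n+1$ be the least integer for which the
family $(u_\sigma)$ is linearly dependent over $k$. Number the factors
$0,\dots,n$, and choose a nontrivial relation $\sum c_\sigma u_\sigma=0$. After
composing it with a permutation, we may suppose that $c_{\id}\neq0$.

Put $D=N^{\otimes n}\otimes(F^\vee)^{\otimes n}$. Pairing the last $n$ factors
of $F^{\otimes(n+1)}$ with $F^\vee$ turns $u_\sigma$ into the morphism
$f_\sigma\colon N\otimes D\to F$ given by
\begin{equation}\label{formula}
v_0\otimes(v_1\otimes\dots\otimes v_n\otimes\xi_1\otimes\dots\otimes\xi_n)
\mapsto
\langle v_{\sigma(1)},\xi_1\rangle\cdots\langle v_{\sigma(n)},\xi_n\rangle\,
v_{\sigma(0)}.
\end{equation}
(The formula is shorthand for a composite of symmetries, copies of $i$, and
evaluation morphisms.) We split the relation $\sum c_\sigma f_\sigma=0$ into two
parts.

The terms with $\sigma(0)=0$ add up to $i\otimes\delta$, where
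$\delta\colon D\to\one$ corresponds under duality to
\[
\sum_{\sigma(0)=0}c_\sigma\,u_{\sigma|\{1,\dots,n\}}\colon
N^{\otimes n}\to F^{\otimes n}.
\]
Since $c_{\id}\neq0$, the minimality of $m$ shows that $\delta\neq0$.

When $\sigma(0)\neq0$, the variable $v_0$ occurs in (\ref{formula}) only inside
a pairing, and so it may be taken in $F$. The value lies in $N$, because
$v_{\sigma(0)}$ is one of $v_1,\dots,v_n$. Thus (\ref{formula}) defines a
morphism $p_\sigma\colon F\otimes D\to N$ with
$f_\sigma=i\circ p_\sigma\circ(i\otimes\id_D)$.

Put $p=-\sum_{\sigma(0)\neq0}c_\sigma p_\sigma$. The relation now reads
$i\circ(\id_N\otimes\delta)=i\circ p\circ(i\otimes\id_D)$, and we can cancel the
monomorphism $i$. Finally, replace $D$ with a finitely generated submodule on
which $\delta$ is nonzero. Then $\delta$ is an epimorphism because $A$ is
simple.
\end{proof}

\begin{proposition}\label{rigid}
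The category $\sT_A$ is a rigid abelian tensor category.
\end{proposition}

\begin{proof}
In the lemma, $\id_N\otimes\delta$ is an epimorphism. Hence so is $p$, and $N$
is finitely generated. It follows that $\sT_A$ is stable under submodules, as
well as under quotients, finite sums, and tensor products. Thus it is an abelian
tensor category, and each of its objects is the cokernel of a morphism
$qX_1\to qX_0$. By (\ref{coker}), it remains to show that $P\otimes-$ preserves
monomorphisms for every $P$.

Consider first $i\colon N\to F$ as in the lemma, and let $K$ be the kernel of
$\id_P\otimes i$. The morphism
$\id\otimes\delta\colon P\otimes N\otimes D\to P\otimes N$ factors through
$\id_P\otimes i\otimes\id_D$, and so its composite with
$K\otimes D\to P\otimes N\otimes D$ is zero. But this composite is also
\[
K\otimes D\xrightarrow{\ \id\otimes\delta\ }K\hookrightarrow P\otimes N,
\]
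in which the first arrow is an epimorphism. Therefore $K=0$.

An arbitrary monomorphism in $\sT_A$ has the form $N'/N\to F/N$ with
$N\subset N'\subset F=qX$. By right exactness, its tensor product with $P$ is
obtained from the monomorphism $P\otimes N'\to P\otimes F$ by dividing both
sides by $P\otimes N$, and so is a monomorphism.
\end{proof}

\begin{proposition}\label{special}
Let $\Phi\colon\sT\to\sT'$ be an exact tensor functor to a tannakian category
over $k$ or an extension of $k$, and let $a\colon\Phi(A)\to\one$ be a morphism
of algebras. Then
\[
\Phi_a(M)=\Phi(M)\otimes_{\Phi(A),a}\one
\]
defines an exact tensor functor $\sT_A\to\sT'$, and $\Phi_a q\simeq\Phi$.
Moreover, $\sT_A$ is tannakian over the field $\Hom(\one,A)$.
\end{proposition}

\begin{proof}
The formula defines a right exact tensor functor to $\Ind\sT'$ sending $qX$ to
$\Phi(X)$. It therefore takes values in $\sT'$, and it is exact by
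(\ref{rigid}) and (\ref{exact}).

Let $\omega\colon\sT\to\Vc_L$ be a fibre functor. The $L$-algebra $\omega(A)$ is
nonzero. After replacing $L$ with a residue field of this algebra, we have a
homomorphism $a\colon\omega(A)\to L$, and $\omega_a$ is a fibre functor on
$\sT_A$.
\end{proof}

\section{Quotients}

Let $\sS$ be a tannakian subcategory of $\sT$, and let $\omega_0$ be a
$k$-valued fibre functor on $\sS$. By (\ref{ind}), there are an object $A$ of
$\Ind\sS$ and a linear form $\varepsilon$ on $\omega_0(A)$ such that
\begin{equation}\label{rep}
f\mapsto\varepsilon\circ\omega_0(f)\colon\quad\Hom(Z,A)\to\omega_0(Z)^\vee
\end{equation}
is bijective for all $Z$ in $\sS$, and hence for all $Z$ in $\Ind\sS$. The forms
$\varepsilon\otimes\varepsilon$ and $\id_k$ correspond to morphisms
$A\otimes A\to A$ and $\one\to A$. The injectivity of (\ref{rep}) shows that
these make $A$ into an algebra. By construction, $\varepsilon$ is a homomorphism
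of algebras and $\Hom(\one,A)=k$.

\begin{lemma}\label{simple}
The algebra $A$ is simple in $\Ind\sT$.
\end{lemma}

\begin{proof}
A nonzero ideal $I$ contains a nonzero object $X$ of $\sT$, which lies in $\sS$
by (\ref{ind}). The inclusion $X\to A$ corresponds to a nonzero form $\lambda$
on $\omega_0(X)$. Choose $v\in\omega_0(X)$ with $\lambda(v)=1$. Regarded as a
form on $\omega_0(X^\vee)$, it corresponds to a morphism $X^\vee\to A$. The
composite
\[
\one\to X\otimes X^\vee\to I\otimes A\to I\subset A
\]
corresponds to $\lambda(v)=1$, and so is the unit of $A$. Hence $I=A$.
\end{proof}

\begin{theorem}\label{exist}
The category $\sQ=\sT_A$ is tannakian over $k$, and the exact tensor functor
$q\colon\sT\to\sQ$ has the following properties:
\begin{enumerate}
\item $\sT^q=\sS$ and $\omega^q\simeq\omega_0$;
\item every object of $\sQ$ is a quotient of some $qX$;
\item an exact tensor functor $q'\colon\sT\to\sT'$ of tannakian categories over
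$k$ factors through $q$, up to isomorphism, if and only if
$\sS\subset\sT^{q'}$ and $\omega^{q'}|\sS$ is isomorphic to $\omega_0$.
\end{enumerate}
\end{theorem}

\begin{proof}
The category is tannakian by (\ref{simple}) and (\ref{special}), and (b) holds
by definition.

(a) For $X$ in $\sS$, we have functorial isomorphisms
\[
\Hom_A(A,qX)\simeq\Hom(\one,A\otimes X)\simeq\Hom(X^\vee,A)\simeq\omega_0(X).
\]
Their composite sends $s\colon\one\to A\otimes X$ to
$(\varepsilon\otimes\id)(\omega_0(s)(1))$. It respects units and tensor products
because $\varepsilon$ is a homomorphism of algebras. Its inverse therefore
defines a morphism $\omega_0(X)\otimes_kA\to qX$ of tensor functors
$\sS\to\sQ$, which is an isomorphism by (\ref{exact}). Thus $\sS\subset\sT^q$
and $\omega^q|\sS\simeq\omega_0$. Conversely, if $qX$ is trivial, then $X$
embeds in $A\otimes X\cong A^n$, and so lies in $\sS$.

(c) The conditions say that $q'|\sS$ is isomorphic to the tensor functor
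$X\mapsto\omega_0(X)\otimes_k\one$. They are necessary by (a). If they hold,
then $q'(A)$ is isomorphic to the algebra $\omega_0(A)\otimes_k\one$. Hence
$\varepsilon$ gives a morphism of algebras $a\colon q'(A)\to\one$, and
$q'\simeq q'_a\circ q$ by (\ref{special}).
\end{proof}

In particular, a functor $q$ satisfying conditions (a) and (b) of the
introduction exists if and only if $\sS$ is neutral.

\subsection{The fundamental group of the quotient}

\begin{para}\label{lift}
Let $B$ be any simple algebra, let $\omega\colon\sT\to\Vc_L$ be a fibre functor,
and let $a\colon\omega(B)\to L$ be a homomorphism of $L$-algebras. The
restriction map $G_{\omega_a}(R)\to G_\omega(R)$ is injective for every
$L$-algebra $R$, because each object of $\sT_B$ is a quotient of some
$B\otimes X$. Its image contains every $g$ that acts trivially on
$\omega(B)\otimes_LR$. Indeed, for each $B$-module $M$, such a $g$ acts
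$\omega(B)$-linearly on $\omega(M)\otimes_LR$. It therefore acts on the
quotients $\omega_a(M)\otimes_LR$, and these actions form a tensor automorphism
of $\omega_a$ lifting $g$.
\end{para}

The next proposition is well known. We include the proof, which is a second
application of \S2, so as not to depend on the duality theory of nonneutral
categories.

\begin{proposition}\label{base}
Let $\omega\colon\sT\to\Vc_L$ be a fibre functor, and let $G=G_\omega$.
\begin{enumerate}
\item For $X,Y$ in $\sT$, the map
$L\otimes_k\Hom(X,Y)\to\Hom_G(\omega X,\omega Y)$ is bijective.
\item Every object of $\Rep(G)$ is a quotient of some $\omega(X)$, and embeds in
some $\omega(Y)$.
\item For a closed subgroup $H$ of $\pi(\sT)$, a point of $G$ lies in
$\omega(H)$ if and only if it acts trivially on $\omega(X)$ for all $X$ in
$\sT^H$.
\end{enumerate}
\end{proposition}

\begin{proof}
The algebra $B=L\otimes_k\one$ is simple, because its subobjects correspond to
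the $k$-subspaces of $L$. The group $G$ acts trivially on
$\omega(B)=L\otimes_kL$. Let $a\colon L\otimes_kL\to L$ be the multiplication.
By (\ref{special}) and (\ref{lift}), $\sT_B$ is tannakian over $L$, and
$\omega_a$ is an $L$-valued fibre functor with group $G$. Hence
$\omega_a\colon\sT_B\to\Rep(G)$ is an equivalence (\ref{classical}a). It sends
$B\otimes X$ to $\omega(X)$, and
\[
\Hom_B(B\otimes X,B\otimes Y)=\Hom(X,L\otimes_kY)=L\otimes_k\Hom(X,Y).
\]
This proves (a) and the first half of (b). The second half follows by duality.

The condition in (c) is obviously necessary. Suppose that $g$ satisfies it, and
let $V$ be a representation of $G$ on which $\omega(H)$ acts trivially. By (b),
$V$ embeds in some $\omega(Y)$, and hence in
$\omega(Y)^{\omega(H)}=\omega(Y^H)$. Thus $g$ acts trivially on every such $V$,
and so lies in $\omega(H)$ by (\ref{classical}b).
\end{proof}

\begin{theorem}\label{main}
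Let $H$ be a closed subgroup of $\pi(\sT)$. For every $k$-valued fibre functor
$\omega_0$ on $\sT^H$, the pair $(\sQ,q)$ of (\ref{exist}) is a quotient of
$\sT$ by $H$ with $\omega^q\simeq\omega_0$. The map $(\sQ,q)\mapsto\omega^q$ is
a bijection from the equivalence classes of quotients of $\sT$ by $H$ to the
isomorphism classes of $k$-valued fibre functors on $\sT^H$.
\end{theorem}

\begin{proof}
Choose $\omega$ and $a\colon\omega(A)\to L$ as in the proof of (\ref{special}).
Since $A$ lies in $\Ind\sT^H$, the group $\omega(H)$ acts trivially on
$\omega(A)$. By (\ref{lift}), the map $G_{\omega_a}\to G_\omega$ is injective
and its image contains $\omega(H)$. Conversely, for $X$ in $\sT^H$, the object
$qX$ is trivial, and so $G_{\omega_a}$ acts trivially on
$\omega_a(qX)=\omega(X)$. By (\ref{base}c), the image is exactly $\omega(H)$.
Thus $(\sQ,q)$ is a quotient by $H$.

Now let $(\sQ',q')$ be any quotient by $H$, and let $\nu$ be a fibre functor on
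$\sQ'$. By (\ref{base}a), the morphism $\Hom(\one,M')\otimes_k\one\to M'$ is an
isomorphism if and only if $G_\nu$ acts trivially on $\nu(M')$. Hence
$\sT^{q'}=\sT^H$. Let $(\sQ,q)$ be constructed from any $\omega_0$ isomorphic to
$\omega^{q'}$. By (\ref{exist}c), there is an exact tensor functor
$\Phi\colon\sQ\to\sQ'$ with $\Phi q\cong q'$, and it remains to show that $\Phi$
is an equivalence.

Both $G_\nu$ and $G_{\nu\Phi}$ map isomorphically onto $\nu q'(H)$, and so we
may identify them. Then (\ref{base}a), applied to $\sQ$ and to $\sQ'$, shows
that $\Phi$ is fully faithful. For $M'$ in $\sQ'$, there is by (\ref{base}b) an
equivariant surjection $\nu\Phi(M)\to\nu(M')$ with $M$ in $\sQ$. By
(\ref{base}a), it is a linear combination of maps $\nu(f_1),\dots,\nu(f_r)$ with
$f_j\colon\Phi(M)\to M'$, and so $(f_j)\colon\Phi(M^r)\to M'$ is an epimorphism.
The same argument applies to its kernel. Hence $M'$ is the cokernel of a
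morphism $\Phi(M_1)\to\Phi(M_0)$. As $\Phi$ is full and exact, $M'$ lies in its
essential image.
\end{proof}

\begin{remark}
The quotients by subgroups are the \emph{normal} quotients of Milne (2007, 2.2).
The classification does not extend to all functors satisfying conditions (a) and
(b) of the introduction. For example, let $\sT=\Rep(\mathrm{SL}_2)$ in
characteristic zero, and let $\sS$ consist of the trivial objects. Both the
identity functor and restriction to the diagonal torus satisfy the two
conditions, and they give the same fibre functor on $\sS$.
\end{remark}

\begin{aside}
In (\ref{key}) and (\ref{rigid}), a fibre functor on $\sT$ served only to
produce one linear relation among the permutations of some $X^{\otimes m}$. Both
results therefore hold in any rigid abelian tensor category with
$\End(\one)=k$ whose objects have finite length and satisfy
$\dim\End(X^{\otimes m})<m!$ for some $m$ depending on $X$. This covers the
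categories of moderate growth. In such a category, every module over a simple
algebra is a directed union of modules having duals, and so is flat. Coulembier
and Sherman (2026) expect this flatness in all categories of moderate growth,
and prove it, for $k$ algebraically closed, in those that are well-fibered.
\end{aside}

\section*{References}
\begin{small}
\begin{list}{}{\setlength{\leftmargin}{1.5em}\setlength{\itemindent}{-1.5em}%
\setlength{\itemsep}{0pt}}
\item \textsc{Andr\'e, Y.} 2014. Solution algebras of differential equations and
quasi-homogeneous varieties: a new differential Galois correspondence.
\emph{Ann. Sci. \'Ec. Norm. Sup\'er. (4)} 47:449--467.

\item \textsc{Brugui\`eres, A.} 2000. Cat\'egories pr\'emodulaires,
modularisations et invariants des vari\'et\'es de dimension 3. \emph{Math. Ann.}
316:215--236.

\item \textsc{Coulembier, K., Etingof, P., and Ostrik, V.} 2024. Incompressible
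tensor categories. \emph{Adv. Math.} 457; arXiv:2306.09745.

\item \textsc{Coulembier, K. and Sherman, A.} 2026. Absolutely flat algebras in
tensor categories. Preprint arXiv:2608.13137.

\item \textsc{Deligne, P.} 1989. Le groupe fondamental de la droite projective
moins trois points, pp.\ 79--297. \emph{In} Galois groups over $\mathbb{Q}$.
Springer, New York.

\item \textsc{Deligne, P.} 1990. Cat\'egories tannakiennes, pp.\ 111--195.
\emph{In} The Grothendieck Festschrift, Vol.\ II. Birkh\"auser, Boston.

\item \textsc{Deligne, P. and Milne, J.~S.} 1982. Tannakian categories, pp.\
101--228. \emph{In} Hodge cycles, motives, and Shimura varieties, Lecture Notes
in Math.\ 900. Springer, Berlin.

\item \textsc{Etingof, P. and Penneys, D.} 2024. Rigidity of non-negligible
objects of moderate growth in braided categories. Preprint arXiv:2412.17681.

\item \textsc{Hai, Ph\`ung H\^o.} 2008. A construction of a quotient tensor
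category. Preprint arXiv:math/0603279, version of April 2008.

\item \emph{Integral Schur-finiteness and the Nerves-of-Steel Conjecture.}
Preprint arXiv:2612.47015.

\item \textsc{McRae, R.} 2026. Rigidity for pivotal braided r-categories of
moderate growth and applications to vertex operator algebras. Preprint
arXiv:2611.17732.

\item \textsc{Milne, J.~S.} 2007. Quotients of tannakian categories.
\emph{Theory Appl. Categ.} 18:654--664. Numbering as in arXiv:math/0508479.

\item \textsc{M\"uger, M.} 2000. Galois theory for braided tensor categories and
the modular closure. \emph{Adv. Math.} 150:151--201.

\item \textsc{Waterhouse, W.~C.} 1979. Introduction to affine group schemes.
Graduate Texts in Math.\ 66. Springer, New York.
\end{list}
\end{small}

\end{document}
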